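# Randomly timed pulses for classical spin systems: accuracy uniform in the damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the pulse-noise approach, thermal noise acts on classical spins only at intervals $\Delta t$, which are supposed to grow as $1/\lambda$ at small damping $\lambda$. It is shown that periodic pulses do not allow this in general: at resonance their error stays finite as $\lambda\to0$. The failure is removed by Monte Carlo pulses at random times. For every smooth Hamiltonian, integrable or not, the resulting relaxation times are proved to converge as $\tau=\lambda\Delta t\to0$, uniformly in $\lambda$. The constant in the error estimate does not depend on the number of spins. If the exact result approaches its low-damping limit as $\lambda^\alpha$, the uniform error is $O(\tau^\alpha)$ for $\alpha<1$ and $O(\tau)$ for $\alpha>1$. For a uniaxial spin in a transverse field the order is exactly $1/2$, up to a logarithm.

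## I. Introduction

Classical spins $\mathbf s_i$ of unit length in contact with a bath are usually described by the Landau-Lifshitz-Langevin equation [1]

$$
\dot{\mathbf s}_i=\mathbf s_i\times(\mathbf H_i+\boldsymbol\zeta_i)-\lambda\,\mathbf s_i\times(\mathbf s_i\times\mathbf H_i).\tag{1}
$$

Here $\mathbf H_i=-\partial\mathcal H/\partial\mathbf s_i$, the components of $\boldsymbol\zeta_i$ are independent Stratonovich white noises of intensity $2\lambda T$, and $\gamma=\mu_0=k_B=1$. Typically $\lambda\ll1$, so that thermal relaxation takes many precession periods. Standard integrators [2] generate noise many times in each of them.

Garanin [3] proposed to concentrate the noise in Gaussian rotations applied at equal intervals $\Delta t$. His applicability conditions, $\sqrt{2\lambda T\Delta t}\ll1$ and $\lambda H_i\Delta t\ll1$, permit $\Delta t\propto1/\lambda$. They were supported by numerical tests and by the Suzuki-Trotter formula. That formula, however, does not control the error once $\Delta t$ exceeds the precession period.

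Rigorous results for related problems cover only parts of this regime. Duncan, Pavliotis, and Zygalakis [4] alternate a conservative flow with Metropolis steps and expand the error in the time step, at a fixed strength of the flow. Multirevolution methods [5] require periodic fast motion. Lu and Spiliopoulos [6] prove convergence of a multiscale integrator to the averaged dynamics in the limit corresponding to $\lambda\to0$. Beyond two dimensions they need ergodicity on the energy surfaces or an artificial noise. The author knows of no error estimate that holds for all dampings and a general Hamiltonian.

This work gives such an estimate for pulses that obey detailed balance and come at random times. The idea is that both the exact and the approximate relaxation times, in units of $1/\lambda$, are then monotonic in $\lambda$. This allows the region of long intervals to be controlled without any knowledge of the trajectories. All results are analytical, and the noiseless motion is taken to be integrated exactly.

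The method and its error estimate are presented in Sec. II. Sec. III treats one-spin problems, including the failure of periodic pulses. Many-spin systems and the computing cost are considered in Sec. IV. The proofs are in the Appendices.

## II. The method

The Hamiltonian of $N$ spins is assumed to be a sum of smooth terms, each containing at most $n_0$ spins. For every spin, the $C^4$ norms of the terms containing it add up to at most $K$. This includes short-range exchange, Dzyaloshinskii-Moriya coupling, any anisotropy, and an applied field. Below, $C$ denotes constants that depend only on $n_0$, $K$, and $T$.

The spins are divided into classes, such as sublattices, so that no term contains two spins of the same class. Between pulses the system moves conservatively, $\dot{\mathbf s}_i=\mathbf s_i\times\mathbf H_i$. Each class receives pulses at its own independent, *exponentially distributed* intervals with mean $\Delta t$. In a pulse, every spin of the class makes the trial move

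$$
\mathbf s'=\mathbf s\cos\theta+\mathbf n\sin\theta,\qquad \sin^2\frac\theta2=2T\tau,\qquad\tau\equiv\lambda\Delta t,\tag{2}
$$

where $\mathbf n\perp\mathbf s$ is a uniformly random unit vector. The move is accepted with the Glauber probability $1/(1+e^{\Delta E/T})$, where $\Delta E$ is the energy change. The pulses supply the damping as well as the noise. As in any hybrid Monte Carlo scheme, the Boltzmann density $\varrho\propto e^{-\mathcal H/T}$ is exactly stationary.

The ingredients are known. Monte Carlo steps have been matched to Eq. (1) for short time steps [7]. Random intervals are used in the Andersen thermostat and against resonances in hybrid Monte Carlo [8]. What is new is the dynamical accuracy of the combination at arbitrarily long $\Delta t$.

Let $(u,v)=\langle uv\rangle$ be the equilibrium scalar product and $\|u\|$ its norm. Under Eq. (1), observables evolve with the generator $A-\lambda S$, where

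$$
A=\sum_i(\mathbf s_i\times\mathbf H_i)\cdot\nabla_i,\qquad S=\sum_iS_i,\qquad S_i=-T\nabla_i^2+\nabla_i\mathcal H\cdot\nabla_i .\tag{3}
$$

The derivatives act on the unit spheres. The operator $A$ is antisymmetric, and $(u,Sv)=T\langle\nabla u\cdot\nabla v\rangle$. The generator of the pulse method is $A-\lambda S_\tau$, with

$$
S_\tau=\frac1\tau\sum_c\Big(1-\prod_{i\in c}\Pi_i\Big).\tag{4}
$$

Here $c$ runs over the classes, and $\Pi_i$ is the transition operator for the update of spin $i$.

For a smooth observable $f$ with $\langle f\rangle=0$ and for $\nu\ge0$, consider the Laplace transform of the equilibrium correlation function,

$$
\chi(\lambda)=\lambda\int_0^\infty dt\,e^{-\nu\lambda t}\langle f(0)f(t)\rangle .\tag{5}
$$

At $\nu=0$, $\chi/(\lambda\langle f^2\rangle)$ is the integral relaxation time. Let $\chi_\tau(\lambda)$ be the same quantity for the pulse method. The function $\chi$ is nondecreasing and bounded (see Appendix B). Thus

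$$
R(\lambda)=\chi(\lambda)-\chi(0),\qquad\chi(0)\equiv\lim_{\lambda\to0}\chi(\lambda),
$$

measures the deviation of the *exact* dynamics from its low-damping limit.

The main result is the following. *There is $\tau_0>0$, depending only on $n_0,K,T$, such that for all $\tau\le\tau_0$ and all $\lambda>0$*

$$
|\chi_\tau(\lambda)-\chi(\lambda)|\le C\tau\left[F+\chi(\lambda)+B(\lambda_*)^4\right],\qquad\lambda_*=\max(\lambda,\tau),\tag{6}
$$

*where*

$$
F=(1+\nu)\langle f^2\rangle+T\langle|\nabla f|^2\rangle,\qquad 
B(\lambda)=\sum_{k\ge0,\ 2^k\lambda<2}\left[\frac{R(2^k\lambda)}{2^k\lambda}\right]^{1/4}.\tag{7}
$$

It is proved in Appendices A and B. The same bound holds with a factor $\cos\omega t$ in Eq. (5), that is, for the spectrum at any fixed frequency, with $R$ taken at that frequency.

Splitting the sum in $B(\lambda_*)$ at $2^k\lambda_*=\sqrt\tau$ gives $\tau B^4\le C[R(\sqrt\tau)+\sqrt\tau R(2)]$. Therefore, for every Hamiltonian,

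$$
\lim_{\tau\to0}\ \sup_{\lambda>0}|\chi_\tau(\lambda)-\chi(\lambda)|=0 .\tag{8}
$$

If $R(\lambda)=O(\lambda^\alpha)$, summation in Eq. (7) yields

$$
\sup_{\lambda>0}|\chi_\tau-\chi|=\begin{cases}O(\tau^\alpha),&\alpha<1,\\ O(\tau\ln^4(1/\tau)),&\alpha=1,\\ O(\tau),&\alpha>1.\end{cases}\tag{9}
$$

For $\alpha<1$, the error at any damping is thus bounded by the same power of $\tau$ as the change of the exact result between $\lambda=0$ and $\lambda=\tau$.

If $f$ is conserved by the precession, as the energy is, then $\langle f(0)f(t)\rangle$ itself converges, uniformly in $\lambda$ and in $t\ge0$. Indeed, its derivative with respect to $\lambda t$ is at most $\|f\|\,\|S_\tau f\|$, which stays bounded by Taylor expansion of Eq. (2). The same holds for the exact function. At fixed $N$, both decay exponentially in $\lambda t$ at a rate independent of $\lambda$ and $\tau$, by Eq. (A1). Along any sequence $\tau_n\to0$ with arbitrary $\lambda_n$, their difference therefore has a uniformly convergent subsequence as a function of $\lambda t$. By Eq. (8), the limit has zero Laplace transform and so vanishes.

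## III. Testing the method on one-spin problems

### A. Resonance of periodic pulses

The method of Ref. [3] is not uniformly convergent. To see this, take

$$
\mathcal H=-s_z\cos s_x-s_y\sin s_x .\tag{10}
$$

This is the Zeeman energy $-s_z$ transformed by an area-preserving twist about the $x$ axis, so every orbit has the period $2\pi$. Put $\Delta t=4\pi$ and let $\lambda\to0$ at any fixed $T$. Both applicability conditions of Ref. [3] then hold with a growing margin.

One step consists of damped motion during $2\pi$, a Gaussian rotation, and damped motion during $2\pi$ again. It acts on smooth functions as

$$
1+\lambda\Delta t\,(T\nabla^2+\bar{\mathbf d}\cdot\nabla)+O(\lambda^2),
$$

where $\bar{\mathbf d}$ is the damping field $-\nabla\mathcal H$, transported by the precession and averaged over a period. The damping is averaged, while the noise always meets the same phase.

Suppose that stationary distributions at the ends of the steps converged weakly to $\varrho$ along some sequence $\lambda\to0$. Then $\int\varrho\,(T\nabla^2g+\bar{\mathbf d}\cdot\nabla g)=0$ for all smooth $g$. One has $-\varrho\nabla\mathcal H=T\nabla\varrho$, and the precession preserves both $\varrho$ and area. Integration by parts then shows that

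$$
\nabla^2\varrho=\frac{\varrho}{T^2}\left(|\nabla\mathcal H|^2-T\nabla^2\mathcal H\right)
$$

must equal its average over each orbit. The points $(0,1,0)$ and $(1,0,0)$ lie on the same orbit $\mathcal H=0$, and $\nabla^2\mathcal H=0$ at both by symmetry. But $|\nabla\mathcal H|^2$ equals 2 at the first and 1 at the second. Hence the error does not vanish as $\lambda\to0$.

The same resonance occurs in the harmonic approximation for the model tested in Ref. [3],

$$
\mathcal H=-Ds_z^2-Hs_x,\qquad 0<h\equiv H/(2D)<1 .\tag{11}
$$

The stiffnesses at a minimum are $2D(1-h^2)$ and $2D$, with mean $\bar k$. If $\Delta t$ equals the period of the damped precession, the half-step propagator is $-e^{-y/2}$ times the unit matrix, where $y=\lambda\bar k\Delta t$. The stationary covariance is then isotropic and equals $(T/\bar k)\,y/\sinh y$. For $h=1/2$ and $\lambda\to0$, $\langle s_y^2\rangle$ is too large by a factor $8/7$.

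### B. Spin with axial symmetry

Let $\mathcal H$ and $f$ depend on $s_z$ only. Then $S$ preserves such functions and $A$ annihilates them, so that $R=0$. By Eq. (6), the error of the present method is $O(\tau)$ for all $\lambda$.

This order is attained. For a free spin, the Legendre polynomial $P_2(s_z)$ relaxes at the rate $[1-P_2(\cos\theta)]/(2\Delta t)=6\lambda T(1-2T\tau)$, whereas the exact rate is $6\lambda T$.

### C. Thermally activated relaxation in a transverse field

The model of Eq. (11) has two wells bounded by a separatrix. For $f=s_z$ and $\nu=0$, Appendix C shows that at small $\tau$

$$
c_1\sqrt\tau\ \le\ \sup_{\lambda>0}|\chi_\tau(\lambda)-\chi(\lambda)|\ \le\ c_2\sqrt\tau\,\ln^3(1/\tau),\tag{12}
$$

with $c_{1,2}>0$ depending on $D,H,T$. Thus the general estimate (6) is sharp here up to the logarithm.

The lower bound is reached as $\lambda\to0$, where the pulses overestimate the relaxation time. The low-damping solution has a kink at the separatrix, which jumps of length $\theta\propto\sqrt\tau$ do not resolve. An extrapolation linear in $\Delta t$ is therefore not justified in this regime.

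## IV. Random pulses for many-spin systems

No assumption about ergodicity or integrability enters Eq. (6), and $C$ does not depend on $N$. In particular, $C$ contains no factor growing with the simulated time or with the barrier for collective reversal. If $F\le a\chi(0)$ and $R(\lambda)\le a\chi(0)\lambda^\alpha$ for $\lambda\le2$, with $a$ independent of $N$, then Eq. (9) holds for the *relative* error uniformly in $N$. Whether a given magnet has this property is a question about Eq. (1) rather than about the algorithm, and it is not addressed here. Equation (8) holds for each $N$ in any case.

During the time $1/\lambda$, each spin receives on average $1/\tau$ pulses. By Eq. (8), this number can be fixed by the required accuracy alone, whatever the damping. This is the saving aimed at in Ref. [3].

For computing $\chi$, the cost of the noiseless integration can be bounded as well. In Ref. [3] it grows as $1/\lambda$. If $\lambda<\tau$, one can run the method with the damping raised to $\tau$, so that $\Delta t=1$. This changes the exact $\chi$ by at most $R(\tau)\le\tau B(\tau)^4$, so Eq. (6) remains valid. One unit of $\lambda t$ then takes the simulated time $1/\tau$, however small the physical damping is. Reducing the separation of time scales is a familiar device of multiscale integration [6]. Equation (6) quantifies its error and shows that $\Delta t$ need not be reduced as the accuracy is increased.

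## V. Summary

It was shown that periodic noise pulses can retain a finite error when $\lambda\Delta t\to0$. Glauber pulses at exponentially distributed intervals do not have this defect. Their relaxation times converge uniformly in the damping for every smooth spin Hamiltonian. The order of convergence is bounded in terms of the approach of the exact dynamics to its low-damping limit. It equals 1 for a spin with axial symmetry and $1/2$, up to a logarithm, for a uniaxial spin in a transverse field.

The constants have not been optimized and may be large at low temperatures. First-passage times and the error of the ODE solver are not covered by the estimates.

## Appendix A: Operator inequalities

On functions with zero mean, put $W=\nu+S$, $W_\tau=\nu+S_\tau$, and $\Gamma=SA-AS$. Write $|v|^2=(v,Wv)$. At finite $N$, $W$ has a bounded inverse. It will be shown that, with $\varepsilon=C\tau\le1$,

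$$
W_\tau\le(1+\varepsilon)W,\qquad W_\tau^{-1}\le(1+\varepsilon)(W^{-1}+\varepsilon),\tag{A1}
$$

$$
|(v,\Gamma v)|\le C|v|^2,\qquad\|\Gamma v\|\le C(\|Wv\|+|v|).\tag{A2}
$$

*The commutator.* Let $b$ be the velocity field of the precession, and let $M=\nabla b+(\nabla b)^{\mathsf T}$. Since the flow preserves $\varrho$,

$$
(u,\Gamma v)=(Su,Av)+(Au,Sv)=T\langle\nabla u\cdot M\nabla v\rangle .
$$

For $M$, $\nabla M$, and $\operatorname{Hess}\mathcal H$, the sum of the absolute values of the entries with any one index fixed is at most $C$. This bounds the operator norms and gives the first inequality in (A2).

For a vector field $Y$ on a product of unit spheres, two integrations by parts give the Bochner identity

$$
\big\langle(\varrho^{-1}\operatorname{div}\varrho Y)^2\big\rangle=\langle\nabla_jY^k\nabla_kY^j\rangle+\big\langle Y\cdot(1+T^{-1}\operatorname{Hess}\mathcal H)Y\big\rangle .
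$$

The choice $Y=\nabla v$ yields $T^2\langle|\operatorname{Hess}v|^2\rangle\le\|Sv\|^2+C(v,Sv)$, with the Hilbert-Schmidt norm on the left. For $Y=M\nabla v$ one has $|\nabla Y|\le C(|\operatorname{Hess}v|+|\nabla v|)$, which gives the second inequality in (A2). Finally, take $Y$ to be the gradient with respect to the class $c$ only and sum over the classes. With $S_c=\sum_{i\in c}S_i$, this gives

$$
\sum_c\|S_cv\|^2\le\|Sv\|^2+C(v,Sv).\tag{A3}
$$

*One spin.* Freeze all spins except $i$, and put $X_i=(1-\Pi_i)/\tau$ and $\sigma=2T\tau$. Let $Q$ be the average over the circle of trial positions, and let $L=-\nabla^2$ and $L_\sigma=(1-Q)/\sigma$. The eigenvalues of $Q$ are $P_l(\cos\theta)$. They obey $1-P_l\le l(l+1)\sigma$, because $|P_l'|\le l(l+1)/2$. They also obey Martin's inequality [9],

$$
|P_l(\cos\theta)|\le[1+l(l+1)\sin^2\theta]^{-1/4}.
$$

Using $1-(1+x)^{-1/4}\ge x/[4(1+x)]$, one obtains

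$$
(1-\sigma)L(1+4\sigma L)^{-1}\le L_\sigma\le L.\tag{A4}
$$

The density $\varrho$ times the acceptance probability equals $\sqrt{\varrho\varrho'}/[2\cosh(\Delta E/2T)]$, where $1\le\cosh(\Delta E/2T)\le1+C\tau$. Put $\psi=\sqrt\varrho\,u$, and let the subscript 0 refer to the plain area measure. Expanding $\sqrt{\varrho\varrho'}(u-u')^2$ gives

$$
(u,S_iu)=T(\psi,(L+U)\psi)_0,\qquad
(u,X_iu)\le T(\psi,(L_\sigma+U_\sigma)\psi)_0\le(1+C\tau)(u,X_iu).\tag{A5}
$$

Here $U=-L\sqrt\varrho/\sqrt\varrho$ and $U_\sigma=-L_\sigma\sqrt\varrho/\sqrt\varrho$ are bounded functions. By Taylor expansion, $|U_\sigma-U|\le C\tau$.

Constants can be subtracted from $u$, so that one may assume the one-spin Poincaré inequality $\|u\|^2\le C(u,S_iu)$. Equations (A4) and (A5) then give $X_i\le(1+C\tau)S_i$.

For the opposite bound, use the identity, valid for any operator $G\ge0$,

$$
(\psi,G(1+xG)^{-1}\psi)_0=\min_w\left[(w,Gw)_0+\|\psi-w\|_0^2/x\right].
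$$

Take $G=L+U$ and $x=8\sigma$. Insert $w=(1+4\sigma L)^{-1}\psi$, which is the minimizer for $L$ with $x=4\sigma$. One has

$$
(w,Uw)_0-(\psi,U\psi)_0\le C\|\psi\|_0\|\psi-w\|_0\le\frac{\|\psi-w\|_0^2}{8\sigma}+C\sigma\|\psi\|_0^2 .
$$

Together with (A4) and (A5), this yields

$$
(u,S_i(1+16\tau S_i)^{-1}u)\le(1+C\tau)(u,X_iu)+C\tau\|u\|^2 .
$$

The left side is at least $\|u\|^2/C$, so it absorbs the last term. Thus

$$
(1-C\tau)S_i(1+16\tau S_i)^{-1}\le X_i\le(1+C\tau)S_i.\tag{A6}
$$

*All spins.* Operators belonging to different spins of one class commute. For small $\tau$ the acceptance probability is below $0.7$, so the spectrum of $\Pi_i$ lies in $[-0.4,1]$. For numbers $p_i$ in this interval, $|p_i|\le1/(2-p_i)$, and hence

$$
\frac{x}{1+x}\le1-\prod_ip_i\le x,\qquad x=\sum_i(1-p_i).
$$

The function $x/(1+x)$ is operator monotone, and it is subadditive on commuting positive operators. By (A6), the term of class $c$ in Eq. (4) therefore lies between $(1-C\tau)S_c(1+17\tau S_c)^{-1}$ and $(1+C\tau)S_c$. The upper bound gives the first inequality in (A1). The lower bound and the Cauchy-Schwarz inequality give

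$$
(u,Wv)^2\le(1+C\tau)(u,W_\tau u)\Big[|v|^2+17\tau\sum_c\|S_cv\|^2\Big].
$$

Inserting (A3) and maximizing over $u$ gives the second inequality in (A1).

## Appendix B: Proof of the error estimate

*Variational principles.* The representations in this paragraph are known from the theory of advection-diffusion [10,11]. Put

$$
u_\pm=(W\mp A/\lambda)^{-1}f,\qquad p=(u_++u_-)/2,\qquad q=(u_+-u_-)/2 .
$$

These functions are smooth and satisfy $Wp=f+Aq/\lambda$ and $Wq=Ap/\lambda$. Moreover, $\chi=(f,p)=|u_\pm|^2=|p|^2+|q|^2$. For any $v$ and $w$ in the domain of $A$,

$$
(f,v)=(Wp,v)+(q,Av)/\lambda,\qquad\chi=(f+Aw,p)+\lambda(w,Wq).
$$

The Cauchy-Schwarz inequality then gives

$$
\chi=\max_v\left[2(f,v)-(v,Wv)-\lambda^{-2}(Av,W^{-1}Av)\right],\tag{B1}
$$

$$
\chi=\min_w\left[(f+Aw,W^{-1}(f+Aw))+\lambda^2(w,Ww)\right],\tag{B2}
$$

with equality at $v=p$ and $w=q/\lambda$. The same formulas hold for $\chi_\tau$ with $W_\tau$ in place of $W$. Hence $\chi$ and, at fixed $\tau$, $\chi_\tau$ are nondecreasing in $\lambda$.

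The spectral theorem for the bounded antisymmetric operator $W^{-1/2}AW^{-1/2}$ gives $\chi=\int d\mu(x)\,\lambda^2/(\lambda^2+x^2)$ with a finite positive measure $\mu$. Let $W^{1/2}\bar u$ be the projection of $W^{-1/2}f$ on the kernel of this operator. Then $\bar u$ maximizes $2(f,v)-|v|^2$ under the constraint $Av=0$, and

$$
\chi(0)=(f,\bar u)=|\bar u|^2,\qquad|u_\pm-\bar u|^2=R(\lambda).\tag{B3}
$$

*Comparison.* Let $m(\lambda)=\max_\pm\|Wu_\pm\|$. Insert $v=p$ and $w=q/\lambda$ into the two principles for $\chi_\tau$ and use (A1). The result is

$$
(1-\varepsilon)\chi-2\varepsilon\|Wq\|^2\le\chi_\tau\le(1+\varepsilon)\chi+2\varepsilon\|Wp\|^2,
$$

so that

$$
|\chi_\tau(\lambda)-\chi(\lambda)|\le\varepsilon\chi(\lambda)+2\varepsilon\,m(\lambda)^2.\tag{B4}
$$

This will be used for $\lambda\ge\tau$. For $\lambda\le\tau$, the trial function $v=\bar u$ and monotonicity give

$$
(1-\varepsilon)\chi(0)\le\chi_\tau(\lambda)\le\chi_\tau(\tau),\qquad\chi(0)\le\chi(\lambda)\le\chi(\tau).
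$$

Applying (B4) at the damping $\tau$, one finds

$$
|\chi_\tau(\lambda)-\chi(\lambda)|\le R(\tau)+\varepsilon\chi(\tau)+2\varepsilon\,m(\tau)^2,\qquad\lambda\le\tau.\tag{B5}
$$

*Bound on $m$.* For $u=u_\pm$, multiply $Wu=f\pm Au/\lambda$ by $Wu$ and by $W^2u$. One has $(Wu,Au)=(u,\Gamma u)/2$ and $(W^2u,Au)=(Wu,\Gamma u)$. Thus (A2) gives

$$
\|Wu\|^2\le\|f\|^2+C\chi/\lambda,\qquad|Wu|^2\le|f|^2+C(m^2+\chi)/\lambda.\tag{B6}
$$

For $\lambda\ge1$, the first inequality and (B4) already prove Eq. (6).

For $\lambda<1$, put $\lambda_k=2^k\lambda$ for $0\le k\le n$, where $1\le\lambda_n<2$. Write $B=B(\lambda)$ and

$$
m_*=\max_km(\lambda_k),\qquad J^2=F+\chi(0)+B^4 .
$$

Then $\|f\|^2+|f|^2=F$ and $\chi(\lambda_k)\le\chi(0)+2B^4\le2J^2$. By (B6), $m(\lambda_n)\le CJ$.

Consider $e_k=u(\lambda_k)-u(\lambda_{k+1})$. Equation (B3) gives $|e_k|\le2R(\lambda_{k+1})^{1/2}$, and (B6) gives $|We_k|\le C\lambda_k^{-1/2}(m_*+J)$. Therefore

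$$
\|We_k\|^2\le|e_k|\,|We_k|\le C\left[R(\lambda_{k+1})/\lambda_{k+1}\right]^{1/2}(m_*+J).
$$

Summing the norms $\|We_k\|$ yields $m_*\le CJ+CB(m_*+J)^{1/2}$. Since $B^2\le J$, this implies $m_*\le CJ$, that is,

$$
m(\lambda)^2\le C\left[F+\chi(0)+B(\lambda)^4\right].
$$

Substitution into (B4) and (B5), with $R(\tau)\le\tau B(\tau)^4$, proves Eq. (6).

For a nonzero frequency, replace $A$ by $A-i\omega$ and use the real part of the scalar product. This operator is antisymmetric and has the same commutator $\Gamma$, so the proof is unchanged.

## Appendix C: The separatrix

Here $\mathcal H$ is given by Eq. (11), $f=s_z$, and $\nu=0$. The constants may depend on $D,H,T$. The saddle has the energy $E_c=-H$, and the period of an orbit obeys $t_E\le C(1+|\ln|E-E_c||)$.

The function $\bar u$ is constant on orbits and odd in $s_z$. It therefore vanishes outside the separatrix and equals $\pm\Phi(\mathcal H)$ in the wells, with $\Phi(E_c)=0$. Its variational equation is

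$$
T\Phi'(E)\oint_{\mathcal H=E,\ s_z>0}\varrho\,|\nabla\mathcal H|\,dl=-\int_{\mathcal H<E,\ s_z>0}\varrho\,s_z .
$$

Thus $\Phi'$ is bounded, $\Phi'(E_c)\ne0$, and $|\Phi''|\le Ct_E$.

*Lower bound.* Put $\psi=\sqrt\varrho\,\bar u$. By (B1), (B3), and (A5), for every $\lambda$,

$$
\chi_\tau(\lambda)-\chi(0)\ge|\bar u|^2-(\bar u,S_\tau\bar u)\ge T(\psi,(L-L_\sigma)\psi)_0-C\tau .
$$

Consider all great-circle arcs of length $\theta$, integrated over the starting point and averaged over the direction. Then $(\psi,L\psi)_0$ is twice the integral of the mean square slope of $\psi$ along the arc. Similarly, $(4\sigma/\theta^2)(\psi,L_\sigma\psi)_0$ is twice the integral of the squared mean slope. Since $4\sigma/\theta^2=1+O(\tau)$, the quantity $(\psi,(L-L_\sigma)\psi)_0$ equals twice the integrated variance of the slope, up to $O(\tau)$.

Arcs of total measure at least $\theta/C$ cross a fixed piece of the separatrix, away from the saddle, in their middle third and at an angle above $45^\circ$. On them the slope jumps by at least $1/C$. Hence $\chi_\tau(\lambda)\ge\chi(0)+c_1\sqrt\tau$ for small $\tau$. Letting $\lambda\to0$ gives the left side of Eq. (12).

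*Upper bound.* By Eq. (6), it suffices to show that $R(\lambda)\le C\sqrt\lambda\ln^3(1/\lambda)$ for small $\lambda$. The square root is the familiar boundary-layer law [10,12], and a derivation is included only for completeness.

The difference $e=u_+-\bar u$ obeys $Se-Ae/\lambda=g$, where $g=f-S\bar u$ and $Ae=Au_+$ is smooth. Multiplying by $e$ and by $Ae$ and using (A2), one obtains

$$
R=|e|^2\le Z,\qquad\|Ae\|^2\le C\lambda Z,\qquad Z\equiv|(g,e)|+|(g,Ae)|.\tag{C1}
$$

If a function $g_0$ has zero time average on every closed orbit, integration along the orbits gives

$$
|(g_0,e)|\le\|t_Eg_0\|\,\|Ae\|.\tag{C2}
$$

Off the separatrix, $g$ is such a function and is $O(t_E)$. Its contribution to $Z$ is thus at most $C\|Ae\|$.

The kink adds to $(g,v)$ a constant times the integral $\oint w_1v\,dt$ along the separatrix, where $w_1=\operatorname{sgn}(s_z)|\nabla\mathcal H|^2$. For $v=Ae$, integration by parts turns this into $-\oint w_2e\,dt$, where $w_2=\operatorname{sgn}(s_z)A|\nabla\mathcal H|^2$.

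For either weight $w$, put $j(E)=\oint_{\mathcal H=E}we\,dt$ for $E\ge E_c$. This is the flux of the field $e\,w\nabla\mathcal H/|\nabla\mathcal H|^2$. The vector multiplying $e$ is bounded and has bounded divergence near the separatrix. Indeed, $w$ vanishes quadratically at the saddle, and $\nabla\mathcal H$ is tangent to the equator, where the sign changes. The strip $E_c<\mathcal H<E_c+\eta$ has the area $O(\eta\ell)$, with $\ell=\ln(1/\eta)$. By the Gauss theorem and the Poincaré inequality, within this strip

$$
|j(E)-j(E_c)|\le C(\eta\ell)^{1/2}|e| .
$$

Both weights have zero time average on the outer orbits, since $w_1$ is odd in $s_z$ and $w_2$ is odd in $s_y$. By (C2), the mean of $j(E)$ over the interval $(E_c,E_c+\eta)$ is at most $C\eta^{-1/2}\ell^{3/2}\|Ae\|$ in magnitude. Choosing $\eta=\sqrt\lambda$ and using (C1), one obtains

$$
Z\le C\ell^{3/2}\left(\lambda^{-1/4}\|Ae\|+\lambda^{1/4}|e|\right)\le C\ell^{3/2}\lambda^{1/4}Z^{1/2}.
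$$

Thus $R\le Z\le C\sqrt\lambda\,\ell^3$, which completes the proof of Eq. (12).
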